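# The generalized Poincaré–Lelong formula from Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a holomorphic section of a Hermitian vector bundle $E$ with curvature $\Theta$, and let $Q=E/\mathbb Cf$ off the zero set of $f$. One differentiation and Cramer's rule give the identity of forms
$$
c(E)=c(Q)\wedge\Big(1-\tfrac12\,dd^c\log\big\langle (I+\tfrac{i}{2\pi}\Theta)^{-1}f,f\big\rangle\Big).
$$
From it we deduce Andersson's generalized Poincaré–Lelong theorem, in all degrees and for arbitrary zero sets, with a closed formula for the potential. The proof uses no Bott–Chern transgression, no resolution of singularities, and not King's formula.

## 1. Introduction

Let $X$ be a connected complex manifold of dimension $n$, and let $E\to X$ be a holomorphic Hermitian vector bundle of rank $m$. Let $f\not\equiv0$ be a holomorphic section with zero set $Z$, and put $U=X\setminus Z$. Over $U$, give $S=\mathbb Cf$ and $Q=E/S$ the induced metrics.

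Put $\kappa=i/2\pi$ and $dd^c=2\kappa\,\partial\bar\partial$. Write $\nabla$ for the Chern connection of $E$, $\Theta$ for its curvature, and $c(E)=\det(I+\kappa\Theta)$ for the total Chern form. On $U$ put
$$
u=|f|^2,\qquad \omega=dd^c\log|f|=-c_1(S),\qquad \gamma=\kappa\,\frac{\partial u\wedge\bar\partial u}{u^2}\ge 0 .
$$
If a form $\phi$ on $U$ is locally integrable on $X$, then $[\phi]$ denotes the current it defines on $X$.

Forms of even degree commute, and those of positive degree are nilpotent. So an even form whose degree-zero part is positive has an inverse and a logarithm, given by finite Taylor series. Likewise $I+\kappa\Theta$ is invertible. Our basic object is
$$
G=\big\langle (I+\kappa\Theta)^{-1}f,f\big\rangle=|f|^2-\kappa\langle\Theta f,f\rangle+\kappa^2\langle\Theta^2f,f\rangle-\cdots .
$$
It has bidegree $(*,*)$, meaning that it is a sum of $(k,k)$-forms.

Let $\pi:\mathbb P(E)\to X$ be the bundle of lines in $E$, and define $\tau:U\to\mathbb P(E)$ by $\tau(x)=\mathbb Cf(x)$. Call a form on $U$ *tame* if it equals $\tau^*\Phi$ for a smooth form $\Phi$ on all of $\mathbb P(E)$.

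**Theorem** (Andersson [An1, Theorem 1.1], with a new potential).

*(i) The forms $c(Q)$, $\log|f|\,c(Q)$ and $|f|^{2\lambda}\gamma\wedge c(Q)$, $\lambda>0$, are locally integrable on $X$, and $[c(Q)]$ is closed. Moreover*
$$
M:=\lim_{\lambda\to0^+}\lambda\big[\,|f|^{2\lambda}\gamma\wedge c(Q)\big]=\mathbf 1_Z\,dd^c\big[\log|f|\,c(Q)\big]\tag{1}
$$
*is a closed current of order zero supported on $Z$. If $\operatorname{codim}Z=p$, then $M=M_p+\dots+M_{\min(m,n)}$, with $M_k$ of bidegree $(k,k)$, and*
$$
M_p=\sum_j\alpha_j[Z_j].
$$
*Here the $Z_j$ are the irreducible components of $Z$ of codimension $p$, and $\alpha_j$ is the Hilbert–Samuel multiplicity of $f$ along $Z_j$.*

*(ii) The form*
$$
W=-\tfrac12\log G\wedge c(Q)\tag{2}
$$
*has bidegree $(*,*)$, is smooth on $U$, and is locally integrable on $X$. It has a logarithmic singularity at $Z$: we have $W=\log(1/|f|)\,c(Q)-V$ with $c(Q)$ and $V$ tame. Finally,*
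$$
dd^c[W]=c(E)-[c(Q)]-M .
$$

On any modification where locally $f=f_0f'$, with $f_0$ a holomorphic function and $f'$ a nowhere vanishing section, $\tau$ extends holomorphically. Tame forms therefore become smooth there, so the singularity in (ii) is logarithmic in the same sense as in [An1].

### Earlier proofs

Andersson's proof has three main ingredients.

1. The transgression method of Bott and Chern [BC] deforms the connection and produces a $dd^c$-potential for $c(E)-c(S)c(Q)$.
2. Hironaka's theorem, followed by a toric resolution, controls the singularities.
3. King's formula [Ki], after a deformation of the metric, identifies the multiplicities.

The shortest route to the full theorem that I know from the literature streamlines this argument. One passes to a smooth modification on which $S$ and $Q$ extend, and quotes the Bott–Chern theorem there; compare [An2, §2] and [AESWY]. It still rests on the three results above.

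Cibotaru, Grandjean and Lawson [CGL] prove an abstract transgression formula by deformation to the normal cone and Hardt's slicing theorem. They deduce Andersson's formula in degrees at most $p$ when $Z$ has pure codimension $p$. Their potential contains a form that is left uncomputed. Wu [Wu] proves the cohomological consequence for compact $X$ and $p=m$, using Chern classes of coherent sheaves and Riemann–Roch–Grothendieck.

Explicit Bott–Chern forms for exact sequences are computed in [Ta], [Mo] and [PT], starting from the transgression formula.

### What is new

The new ingredient is the following identity.

**Proposition 1.** *On $U$,*
$$
c(E)=c(Q)\wedge\big(1-\tfrac12\,dd^c\log G\big).\tag{3}
$$

With $|f|^2$ in place of $G$, this would be the Whitney formula $c(E)=c(Q)c(S)$, which in general fails for forms. Replacing $|f|^2$ by $G$ makes it exact, so there is no error term to transgress. To my knowledge (3) and the potential (2) are new, apart from special cases such as flat $E$, where $G=|f|^2$.

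The rest of the proof takes place on the closure of the graph of $\tau$, which need not be desingularized. Using this graph, and reading multiplicities as degrees of its exceptional divisor, are classical ideas; see [Fu, §4.3] and also [CGL]. No result of [An1], [BC], [Ki] or [CGL] is used.

### Standard facts used

Besides basic Hermitian and local analytic geometry, we use four textbook facts. The last two enter only in identifying the numbers $\alpha_j$.

**(A) Lelong's theorem and the line bundle formula.** A pure-dimensional analytic subset $Y$ of a complex manifold has locally finite volume, and its integration current $[Y]$ is closed [Le]. Let $s$ be a holomorphic section over $Y$ of a Hermitian line bundle $L$, vanishing identically on no component. Then $\log|s|$ is locally integrable on $Y$, and
$$
dd^c(\log|s|\,[Y])=[D]-c_1(L)\wedge[Y],
$$
where $[D]$ is the cycle of the zero scheme of $s$. See for instance [AESWY, §2]. In §6 we recall why this needs no desingularization.

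**(B) The support theorem** [De, III.2.11 and III.2.14]. Let $T$ be a closed $(k,k)$-current of order zero supported on an analytic set of codimension $p$. If $k<p$, then $T=0$. If $k=p$, then $T$ is a linear combination of the integration currents of the components of codimension $p$.

**(C) The blow-up** [Fu, B.6]. Let $f_1,\dots,f_m$ generate an ideal $\mathcal J\neq0$ on a connected manifold. The closure of the graph of $[f_1:\dots:f_m]$ is $\operatorname{Proj}\bigoplus_k\mathcal J^k$, and $\mathcal O(1)$ is the pullback of the hyperplane bundle. The subspace cut out on it by $\mathcal J$ is $\operatorname{Proj}\bigoplus_k\mathcal J^k/\mathcal J^{k+1}$.

**(D) The Hilbert polynomial** [Ha, I.7], [Fu, §2.5]. Let $R=\bigoplus_k R_k$ be a graded $\mathbb C$-algebra generated by the finite-dimensional spaces $R_0$ and $R_1$. If $D=\operatorname{Proj}R$ has dimension $d$, then
$$
\dim R_k\sim\frac{k^d}{d!}\int_{[D]}c_1(\mathcal O(1))^d\qquad(k\to\infty).
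$$

## 2. Proof of Proposition 1

Work in a smooth local unitary frame with $e_1=f/|f|$. Sections are columns, a star denotes the conjugate transpose, and entries are multiplied by the wedge product. Put
$$
A=I+\kappa\Theta,\qquad \eta=\nabla f .
$$
Then $G=f^*A^{-1}f$, and $\eta$ is a column of $(1,0)$-forms.

**Step 1: differentiate $G$.** Bianchi's identity gives $\nabla A^{-1}=0$. Also $\nabla f^*=\eta^*$ and $\nabla\eta=\Theta f$. Leibniz's rule and comparison of types give
$$
\partial G=f^*A^{-1}\eta,\qquad \bar\partial G=\eta^*A^{-1}f,\qquad
\bar\partial\partial G=\eta^*A^{-1}\eta+f^*A^{-1}\Theta f .
$$
Put $\theta=\partial\log G=\partial G/G$ and $\zeta=\eta-f\theta$. Then
$$
f^*A^{-1}\zeta=0,\tag{4}
$$
and
$$
G\,\bar\partial\theta=\bar\partial\partial G-\bar\partial G\wedge\theta=\eta^*A^{-1}\zeta+f^*A^{-1}\Theta f .
$$
Since $G+\kappa f^*A^{-1}\Theta f=f^*f=u$, it follows that
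$$
G\,(1+\kappa\bar\partial\theta)=u+\kappa\,\eta^*A^{-1}\zeta.\tag{5}
$$

**Step 2: apply Cramer's rule.** In the frame $e_2,\dots,e_m$ of $Q\simeq S^\perp$, the usual formula for the curvature of a quotient [De, V.14] reads
$$
(\Theta_Q)_{jk}=\Theta_{jk}+\eta_j\wedge\bar\eta_k/u,\qquad j,k\ge2.\tag{6}
$$
We have $\zeta_j=\eta_j$ for $j\ge2$. Hence $I+\kappa\Theta_Q$ is obtained by deleting the first row and column of
$$
B=A+\kappa\,\zeta\eta^*/u .
$$
The entries of $B$ are even forms, so Cramer's rule applies and gives $c(Q)=\det B\cdot f^*B^{-1}f/u$. By (4), $f^*A^{-1}B=f^*$, that is, $f^*B^{-1}=f^*A^{-1}$. Therefore
$$
c(Q)=\det B\cdot G/u.\tag{7}
$$

**Step 3: compute $\det B$.** For a column $v$ and a row $w$ of odd forms,
$$
\det(I+vw)=(1+wv)^{-1}.
$$
This is well known (compare [PT]). It follows from $\det=\exp\operatorname{tr}\log$ and $\operatorname{tr}\big((vw)^k\big)=-(wv)^k$ for $k\geq1$.

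Take $v=\kappa A^{-1}\zeta/u$ and $w=\eta^*$, so that $B=A(I+vw)$. Using (5) and then (7),
$$
c(E)=\det A=\det B\cdot\frac{u+\kappa\,\eta^*A^{-1}\zeta}{u}
=\det B\cdot\frac Gu\,(1+\kappa\bar\partial\theta)=c(Q)\wedge(1+\kappa\bar\partial\theta).
$$
Since $\kappa\bar\partial\theta=-\frac12dd^c\log G$, this is (3). ∎

## 3. Extension across the zero set

Let $L\subset\pi^*E$ be the tautological line bundle, and let $Y$ be the closure of $\tau(U)$ in $\mathbb P(E)$. It is the union of those irreducible components of the analytic set $\{(x,\ell):f(x)\in\ell\}$ that are not contained in $\pi^{-1}(Z)$. So $Y$ is analytic of pure dimension $n$.

On $Y$, the section $f\circ\pi$ takes values in $L$. Let $D$ be its zero divisor. Its support is $Y\cap\pi^{-1}(Z)$, a null set in $Y$. We identify $U$ with $Y\setminus D$ through $\tau$. Then $\omega$ is the restriction of the smooth form $-c_1(L)$, and (A) gives
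$$
dd^c(\log|f|\,[Y])=\omega\wedge[Y]+[D].\tag{8}
$$

**Lemma 2.** *Let $\phi=\tau^*\Phi$ be tame.*

*(a) The forms $\phi$ and $\log|f|\,\phi$ are locally integrable on $X$. Moreover $\partial[\phi]=[\partial\phi]$ and $\bar\partial[\phi]=[\bar\partial\phi]$.*

*(b) If $\Phi$ is closed and of bidegree $(*,*)$, then $dd^c[\log|f|\,\phi]=[\omega\wedge\phi]+\pi_*(\Phi\wedge[D])$.*

*(c) For $\lambda>0$ the form $u^\lambda\gamma\wedge\phi$ is locally integrable on $X$, and $\lambda[u^\lambda\gamma\wedge\phi]\to\pi_*(\Phi\wedge[D])$ as $\lambda\to0^+$.*

*Proof.* For a test form $\varphi$ on $X$, the form $\Phi\wedge\pi^*\varphi$ is smooth with compact support, because $\pi$ is proper. On $Y\setminus D=U$ it equals $\phi\wedge\varphi$. So (A) gives the integrability in (a), and
$$
[\phi]=\pi_*(\Phi\wedge[Y]),\qquad[\log|f|\,\phi]=\pi_*(\Phi\wedge\log|f|\,[Y]).
$$
The map $\pi_*$ commutes with $\partial$ and $\bar\partial$. Thus (a) follows from $\partial[Y]=\bar\partial[Y]=0$, and (b) follows from (8).

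For (c) we may assume $\lambda\le1$. For $\varepsilon>0$, the chain rule gives on $U$
$$
dd^c\,\frac{(u+\varepsilon)^\lambda-1}{2\lambda}=a_\varepsilon(\omega+b_\varepsilon\gamma),\qquad
a_\varepsilon=u(u+\varepsilon)^{\lambda-1},\quad b_\varepsilon=\frac{\lambda u+\varepsilon}{u+\varepsilon}.
$$
Here $0\le a_\varepsilon\le u^\lambda$ and $0\le b_\varepsilon\le1$. As $\varepsilon\to0$, we have $a_\varepsilon\to u^\lambda$ and $b_\varepsilon\to\lambda$. The function $(u+\varepsilon)^\lambda$ pulls back to a smooth function on $\mathbb P(E)$. Since $[Y]$ is closed, every test $(n-1,n-1)$-form $\psi$ on $\mathbb P(E)$ satisfies
$$
\int_Y\frac{(u+\varepsilon)^\lambda-1}{2\lambda}\,dd^c\psi=\int_Ya_\varepsilon(\omega+b_\varepsilon\gamma)\wedge\psi .
$$

First take $\psi=\chi\Omega^{n-1}$, with $\chi\ge0$ a cutoff function and $\Omega$ a positive Hermitian form. The left side and the $\omega$-term stay bounded as $\varepsilon\to0$. Since $\gamma\ge0$, Fatou's lemma shows that $u^\lambda\gamma$ is locally integrable on $Y$. For arbitrary $\psi$, dominated convergence now gives
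$$
\int_Y\frac{u^\lambda-1}{2\lambda}\,dd^c\psi=\int_Yu^\lambda\omega\wedge\psi+\lambda\int_Yu^\lambda\gamma\wedge\psi .
$$

Let $\lambda\to0$. The function $(u^\lambda-1)/(2\lambda)$ tends to $\log|f|$ and is dominated by $\max(1,u)\,|\log u|$. By (8), the last term therefore tends to $\int_{[D]}\psi$. Taking for $\psi$ the $(n-1,n-1)$-part of $\Phi\wedge\pi^*\varphi$ proves (c). ∎

## 4. Proof of the theorem, apart from the multiplicities

Let $\mathcal Q=\pi^*E/L$, a Hermitian bundle of rank $m-1$ on $\mathbb P(E)$. Then $Q=\tau^*\mathcal Q$, so $c(Q)=\tau^*c(\mathcal Q)$ is tame.

**Part (i).** Apply Lemma 2 to the closed form $\Phi=c(\mathcal Q)$. This gives the three integrability statements and the closedness of $[c(Q)]$. It also shows that the limit $M$ exists, and that
$$
M=\pi_*\big(c(\mathcal Q)\wedge[D]\big),\qquad dd^c[\log|f|\,c(Q)]=[\omega\wedge c(Q)]+M.\tag{9}
$$
By the first formula, $M$ is closed, has order zero, and is supported on $Z$. The integrable form $\omega\wedge c(Q)$ has no mass on $Z$, so the second formula gives (1).

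The component $M_k=\pi_*(c_{k-1}(\mathcal Q)\wedge[D])$ has bidegree $(k,k)$. It vanishes for $k>n$ by degree, and for $k>m$ because $\mathcal Q$ has rank $m-1$. By (B), $M_k=0$ for $k<p$, and $M_p=\sum_j\mu_j[Z_j]$ for some constants $\mu_j$. We compute these in §5.

**Part (ii).** The formula
$$
g(x,\mathbb Ce)=\big\langle(I+\kappa\,\pi^*\Theta)^{-1}e,e\big\rangle\big/|e|^2
$$
defines a smooth $(*,*)$-form on $\mathbb P(E)$ with degree-zero part $1$. We have $G=u\,\tau^*g$. Hence
$$
W=-\log|f|\,c(Q)-V,\qquad V=\tau^*\big(\tfrac12\log g\wedge c(\mathcal Q)\big).
$$
The form $V$ is tame. By Lemma 2(a), $W$ is locally integrable and $dd^c[V]=[dd^cV]$. Together with (9), this gives
$$
dd^c[W]=-[\omega\wedge c(Q)+dd^cV]-M=[dd^cW]-M .
$$
On $U$, since $c(Q)$ is closed, Proposition 1 says exactly that $dd^cW=c(E)-c(Q)$. This proves (ii).

## 5. The multiplicities

Let $\mathcal J$ be the ideal generated by the components of $f$. Choose a regular point $x$ of $Z$ on $Z_j$, and let $\mathcal R$ be the localization of $\mathcal O_{X,x}$ at the prime ideal of $Z_j$. By definition,
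$$
\alpha_j=\lim_{k\to\infty}p!\,k^{-p}\operatorname{length}(\mathcal R/\mathcal J^k\mathcal R).
$$
We show that $\mu_j=\alpha_j$. The question is local at $x$.

**An isolated zero.** Suppose $p=n$ and $Z=\{x\}$. Then $D$ is supported in the projective space $\mathbb P(E_x)$. There $\pi^*E$ is trivial, so $c_{n-1}(\mathcal Q)$ is cohomologous to $c_1(\mathcal O(1))^{n-1}$. By (9),
$$
\mu_j=\int_{[D]}c_1(\mathcal O(1))^{n-1}.
$$
The divisor $D$ has dimension $n-1$ and is cut out on $Y$ by $\mathcal J$. So (C) and (D) give
$$
\dim\mathcal J_x^k/\mathcal J_x^{k+1}\sim\mu_jk^{n-1}/(n-1)!.
$$
Summing over $k$ gives $\dim\mathcal O_{X,x}/\mathcal J_x^k\sim\mu_jk^n/n!$. Thus $\mu_j=\alpha_j$.

**The general case.** Choose polydisc coordinates $(z,t)\in\Delta^p\times\Delta^{n-p}$ centred at $x$, with $Z=\{z=0\}$. Each restriction $f_t=f(\cdot,t)$ has an isolated zero. Call its multiplicity $\alpha(t)$.

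We have $\alpha(t)=\alpha_j$ for almost every $t$. Indeed, the projection $(z,t)\mapsto t$ is finite on $Z$, so the direct image of $\mathcal O/\mathcal J^k$ is coherent. Its generic rank is $\operatorname{length}(\mathcal R/\mathcal J^k\mathcal R)$, and its fibre at $t$ is $\mathcal O_{\Delta^p,0}/(f_t)^k$. Outside a countable union of proper analytic subsets, the fibre dimension equals the generic rank for every $k$.

Now test the second formula in (9) against $\chi(z)\,\rho(t)$. Here $\chi$ is a test function with $\chi(0)=1$, and $\rho$ is a test form of top degree on $\Delta^{n-p}$ with integral $1$. The resulting integrals converge absolutely, and $\rho$ annihilates all terms containing $dt$ or $d\bar t$. Fubini's theorem gives
$$
\mu_j=\int_{\Delta^{n-p}}\rho(t)\int_{\Delta^p\times\{t\}}\big(\log|f|\,dd^c\chi-\chi\,\omega\big)\wedge c_{p-1}(Q).
$$
The forms $\omega$ and $c(Q)$ restrict on each slice to the corresponding forms for $f_t$. By (9) for $f_t$ and the isolated case, the inner integral is $\alpha(t)$. Hence $\mu_j=\alpha_j$, and the theorem is proved. ∎

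## 6. Two complements

### Fact (A) needs no desingularization

The formula in (A) is often derived by resolving $Y$. We recall how it follows from the case of a manifold without doing so. Locally, $Y\subset\mathbb C^N$ has dimension $n$, and we may take $s$ to be a holomorphic function with $|s|\le1$ and the metric to be trivial.

In generic linear coordinates, every coordinate projection $q:Y\to\mathbb C^n$ is a branched covering near a given point. The volume form of $Y$ is the sum of the forms $q^*dV$. The product of the values of $s$ over the sheets of $q$ is a holomorphic function $h\not\equiv0$, and $q_*\log|s|=\log|h|$. So $\log|s|$ is locally integrable on $Y$.

The current
$$
dd^c(\log|s|\,[Y])=\lim_{\varepsilon\to0}\tfrac12\,dd^c\log(|s|^2+\varepsilon)\wedge[Y]
$$
is closed, positive and supported on $D$. By (B) it is a combination of the components of $D$. The normalization $\nu$ of $Y$ is finite and is smooth in codimension one, hence smooth over generic points of these components. There the formula on a manifold identifies the current with $\nu_*[\operatorname{div}\nu^*s]$, which is $[D]$ by [Fu, Example 1.2.3].

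### Positivity

The potential (2) also yields Andersson's companion result [An1, Theorem 1.2]:

*If $E^*$ is Nakano seminegative, then $c(E)$, $[c(Q)]$ and $M$ are positive. After adding a closed tame form, $W$ is positive where $|f|\le1$.*

The idea of adding a closed majorant comes from [BC] and [An1]. Write $\phi\ge0$ if, at each point, $\phi$ is a sum of forms $i^{k^2}\psi\wedge\bar\psi$ with $\psi$ of type $(k,0)$. Sums and products preserve this condition.

By diagonalization, the hypothesis means that at each point $\kappa\Theta$ has the form $N=i\sum_l\xi_l\xi_l^*$, where the $\xi_l$ are columns of $(1,0)$-forms. The leading $k\times k$ minor of such a matrix is
$$
\frac1{k!}\sum_{l=(l_1,\dots,l_k)}i^{k^2}\psi_l\wedge\bar\psi_l,\qquad
\psi_l=\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)\,\xi_{l_1,\sigma(1)}\wedge\dots\wedge\xi_{l_k,\sigma(k)},
$$
and the other principal minors are similar. So $\det(I+N)-1\ge0$, and this form increases when terms are added to $N$. In particular $c(E)\ge0$.

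Let $A'$ be $A$ without its first row and column. By (6),
$$
0\le a:=\det A'-1\le b:=c(Q)-1 .
$$
Thus $c(Q)\ge0$, and $M$ is positive by (1). Cramer's rule gives $G/u=(1+a)/c(E)$. Therefore
$$
W-\tfrac12\big(\log c(E)+\log(1-b)\big)\wedge c(Q)=\Big(\log\frac1{|f|}+\sum_{k\ge1}\frac{b^k+(-a)^k}{2k}\Big)\wedge c(Q).
$$
The right side is positive where $|f|\le1$, because $b^k\ge a^k\ge0$. The correction on the left is closed, tame and of bidegree $(*,*)$, so by Lemma 2(a) it does not change $dd^c[W]$. ∎
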